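# Folded Tensor Trains for the Acoustic Wave Equation: Optimal Bond Dimension in 2D and 3D

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far a matrix product state (MPS) can compress the finite-difference time-domain (FDTD) wavefield of a point source. We introduce a *folded* qubit ordering, which pairs coarse bits with fine bits. In any smooth velocity model in dimension $d=2,3$, a source of bandwidth $K$ then needs bond dimension only $K^{d/3}$, up to logarithms, even past caustics. For an impulse on an $N\times N$ grid, storage falls from $N^2$ to $N^{4/3}$. We give a time stepper with a proved error bound that attains this storage up to an arbitrarily small power. At a fixed number of points per wavelength, we prove that no fixed ordering improves the exponent. We also prove that the usual serial and interleaved orderings save at most logarithmic factors over the full grid.

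## 1 Introduction

Reverse time migration and full waveform inversion compute and store a wavefield for every shot. A model that is $K$ wavelengths across needs at least of order $K^d$ grid values per snapshot.

A tensor train, or MPS [2], treats the bits of the grid index as qubits. It stores about $\chi^2$ numbers per qubit, where $\chi$ is the bond dimension. Its usefulness for wave propagation therefore depends on how $\chi$ grows with $K$.

Nemeth and Vattay [1] wrote the 2D acoustic FDTD scheme as a quantum circuit and as an MPS iteration. They tested the latter on a $256^2$ grid with $\chi\le128$, without a bound on rank or error. Related solvers treat 1D acoustics [3], uniform media [4] and 3D electromagnetics [5]. The best applicable rank bound we know is Lindsey's [6], which is about $\sqrt K$ for a band-limited function of one variable. In $d$ dimensions his argument gives $K^{d/2}$, and hence the same storage as Nyquist sampling. Ye [7] found high ranks for radial waves in the serial and interleaved orderings, and concluded that an advantage is likely only on strongly over-resolved grids.

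In this study we lower the bond dimension from $K^{d/2}$ to $K^{d/3}$ by reordering the qubits (Theorem 1). We then give a solver at this rank (Theorem 2) and prove that the exponent is optimal (Theorem 3).

The mechanism is as follows. The coarsest third of the bits records position, and the finest third records the local wave vector. Together they label $K^{2d/3}$ cells of phase space. At any one time, the rays from a point source occupy only about $K^{d/3}$ of these cells.

Several ingredients are borrowed. The low-rank expansion in Lemma 2 is the one behind butterfly algorithms [8], and is related to the small entanglement of the quantum Fourier transform [9]. Transport of phase-space cells along rays underlies wave-packet methods [10]. The unitary step in Section 3.2 is a Szegedy walk [11], closely related to the transmission-line matrix method [12].

## 2 Acoustic wave equation in 2D and 3D

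We solve the acoustic equation with smooth velocity $c(x)>0$ on the unit torus in dimension $d\in\{2,3\}$. The grid spacing is $1/N$ with $N=2^n$, and the time step is $\lambda/N$. Put $\nu(x)=\lambda c(x)$ and assume the strict Courant condition $d\nu^2<1$. The scheme of [1] is

$$u^{k+1}=2u^k-u^{k-1}+\hat\nu^2\hat Lu^k,\qquad \hat L=\sum_{i=1}^d(\hat S_i^++\hat S_i^--2\hat I),\tag{1}$$

where $\hat S_i^\pm$ are the cyclic shifts and $\hat\nu$ is multiplication by $\nu$. We measure time by $t=k/N$ and assume $0\le t\le t_{\max}$. Vector norms are Euclidean.

Let $K=2^m\le N$. Fix real functions $g,\tilde g$ on $\mathbb R^d$ whose Fourier transforms are smooth and compactly supported. A *point source of bandwidth $K$* at the grid point $s$ is the initial condition

$$u^0=g_s,\qquad u^1=g_s+\tfrac KN\tilde g_s,\qquad g_s(x)=(K/N)^{d/2}\sum_{l\in\mathbb Z^d}g\big(K(x-s+l)\big).\tag{2}$$

Here $\tilde g_s$ is defined in the same way, and both vectors have norm $O(1)$. The unit grid impulse is included: take $K=N$ and a profile whose Fourier transform has $2\pi\mathbb Z^d$-translates summing to one.

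We take $K$ large and call a quantity *negligible* if it is $O(K^{-A})$ for every $A$. Constants may depend on $t_{\max}$, on the source profiles, and on bounds for $1/\nu$, $1/(1-d\nu^2)$ and the derivatives of $\nu$. They do not depend on $N,K,k$ or $s$.

The variable $w^k=\hat\nu^{-1}u^k$ obeys $w^{k+1}=2\hat Bw^k-w^{k-1}$, where $\hat B=\hat I+\frac12\hat\nu\hat L\hat\nu$ is symmetric. By the Courant condition, $\hat B=\cos\hat\Theta$ with $\hat\Theta\ge0$ bounded away from $\pi$. Hence

$$w^k=\frac{\cos((k-\frac12)\hat\Theta)}{\cos(\hat\Theta/2)}\,\hat\nu^{-1}g_s+\frac KN\,\frac{\sin k\hat\Theta}{\sin\hat\Theta}\,\hat\nu^{-1}\tilde g_s.\tag{3}$$

Both operator coefficients have norm $O(K)$.

## 3 Quantum Register Encoding

### 3.1 Qubit Orderings

Write each coordinate as $Nx_i=\sum_{l=0}^{n-1}2^lx_{i,l}$, and call $l$ the *level* of the bit $x_{i,l}$. An MPS requires a linear order on these $dn$ qubits.

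A *serial* ordering, as in [1], lists one coordinate after another, each by increasing or decreasing level. An *interleaved* ordering lists whole levels in increasing or decreasing order. The *folded* ordering also lists whole levels. With $e=n-m$, their order is

$$0,1,\dots,e-1;\qquad e,\ n-1,\quad e+1,\ n-2,\quad e+2,\ n-3,\ \dots\tag{4}$$

For $K=N=256$ this reads $0,7,1,6,2,5,3,4$. The chain ends at the Fresnel length $K^{-1/2}$.

Set $a=\lfloor m/3\rfloor$ and $r=2^{-a}\asymp K^{-1/3}$. Call the levels $l\ge n-a$ *coarse*, the levels $l<e+a$ *fine*, and the remaining $m-2a$ levels *middle*. Split $x=x_{\rm c}+x_{\rm m}+x_{\rm f}$ accordingly. In (4), all coarse and fine qubits precede all middle qubits.

### 3.2 Wavefield Evolution via a Quantum Walk

To control truncation errors we need a unitary form of (1). Add a coin register with states $|0\rangle,|{\pm1}\rangle,\dots,|{\pm d}\rangle$, and define the isometry

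$$\hat V|x\rangle=|x\rangle\Big(\sqrt{1-d\nu(x)^2}\,|0\rangle+\frac{\nu(x)}{\sqrt2}\sum_{i,\pm}|{\pm i}\rangle\Big).$$

Let $\hat F$ fix $|x,0\rangle$ and send $|x,\pm i\rangle$ to $|x\pm e_i/N,\mp i\rangle$. The operator $\hat W=\hat F(2\hat V\hat V^\dagger-\hat I)$ is unitary.

**Lemma 1.** *Let $\Psi^k=\hat F\hat Vw^{k+1}-\hat Vw^k$ and $\hat O=2\hat\nu\hat V^\dagger$. Then*

$$\Psi^{k+1}=\hat W\Psi^k,\qquad u^{k+2}=u^k+\hat O\Psi^k.\tag{5}$$

*Proof.* From the definitions, $\hat F^2=\hat I$ and $\hat V^\dagger\hat F\hat V=\hat B$. Hence $\hat W\hat V=\hat F\hat V$ and $\hat W\hat F\hat V=2\hat F\hat V\hat B-\hat V$. It follows that

$$\hat W\Psi^k=\hat F\hat V(2\hat Bw^{k+1}-w^k)-\hat Vw^{k+1}=\Psi^{k+1}.$$

Also $2\hat V^\dagger\Psi^k=2\hat Bw^{k+1}-2w^k=w^{k+2}-w^k$. ∎

## 4 Tensor Train Emulation of Smooth Subsurface Models

### 4.1 Tensor Network Representation of Phase-Space Tiles

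Wave vectors lie in $2\pi\mathbb Z^d$ and are taken modulo $2\pi N$. Put $\Omega=2\pi Kr$. A *tile* is a pair $(Q,\kappa)$, where $Q$ is a dyadic cube of side $r$ and $\kappa\in\Omega\mathbb Z^d$ is a wave vector.

Fix $0\le\gamma\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. Let $\hat\Gamma_\kappa$ multiply the Fourier coefficient at $\kappa+\eta$ by $\gamma(\eta/\Omega)$. The operators $\hat T_{Q,\kappa}=1_Q\hat\Gamma_\kappa$ sum to the identity.

For a set $\mathcal T$ of tiles, let $\mathcal E(\mathcal T)$ be the span of the functions

$$1_Q(x_{\rm c})\,e^{i\kappa\cdot x_{\rm f}}\,x_{\rm f}^\alpha,\qquad (Q,\kappa)\in\mathcal T,\quad |\alpha|<m,\tag{6}$$

where $\alpha$ is a multi-index. Let $\mathcal H_{\rm m}$ be the space of the middle qubits.

**Lemma 2.** *For every $v$, the vector $\sum_{\mathcal T}\hat T_{Q,\kappa}v$ lies within distance*

$$|\mathcal T|\,(2K)^{d/2}\,\frac{(2\pi d)^m}{m!}\,\|v\|$$

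*of $\mathcal E(\mathcal T)\otimes\mathcal H_{\rm m}$. Every vector in this space is a folded MPS with bond dimension at most $\max(|\mathcal T|m^d,\,16K^{d/3})$.*

*Proof.* Write $\hat\Gamma_\kappa v=N^{-d/2}\sum_\eta v_\eta e^{i(\kappa+\eta)\cdot x}$. There are at most $(2K)^d$ terms, and $\sum|v_\eta|^2\le\|v\|^2$. Since $|\eta|_\infty<\Omega$ and $|x_{\rm f}|_\infty<1/(Kr)$, we have $|\eta\cdot x_{\rm f}|\le2\pi d$.

Replace $e^{i\eta\cdot x_{\rm f}}$ by its Taylor polynomial of degree $m-1$. The remainder is at most $(2\pi d)^m/m!$, so Cauchy–Schwarz in $\eta$ gives the stated error for each tile. On $Q$ the value of $x_{\rm c}$ is fixed. What remains is therefore a combination of the functions (6), with coefficients that depend only on $x_{\rm m}$.

At a cut among the coarse and fine qubits, write $x_{\rm f}=x'+x''$ for the left and right parts. The indicator and the exponential in (6) factor across the cut. The power $(x'+x'')^\alpha$ expands in the monomials $(x')^{\alpha'}$ with $|\alpha'|<m$. This gives explicit cores with at most $m^d$ states per tile. At any later cut, the right side has dimension at most $2^{d(m-2a)}\le16K^{d/3}$. ∎

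Since $m=\log_2K$, the factor $(2\pi d)^m/m!$ is negligible.

### 4.2 Tiles Occupied by the Wavefield

We split the wavefield into frequency octaves. For $0\le\ell\le a$ put

$$h=2^\ell/K\in[K^{-1},K^{-2/3}],\qquad \delta=1/(hN)\le1,\qquad \hat P_\ell=-\delta^{-2}\hat\nu\hat L\hat\nu .$$

Rescale wave vectors to $\xi=h\kappa$. The Weyl symbol of $\hat\nu\hat S_i^\pm\hat\nu$ is exactly $\nu(x+\frac{\delta h}2e_i)\,\nu(x-\frac{\delta h}2e_i)\,e^{\mp i\delta\xi_i}$. So $\hat P_\ell$ has symbol $p+O(h^2)$, with all derivatives and uniformly in $\delta$, where

$$p(x,\xi)=\nu(x)^2\sum_i\frac4{\delta^2}\sin^2\frac{\delta\xi_i}2 .$$

Here $\xi$ is taken modulo $2\pi/\delta$, and $p\asymp|\xi|^2$.

**Symbol calculus.** Fix $\rho=4/9$. Let $S_\rho$ be the class of symbols with $|\partial^\alpha b|\le C_\alpha h^{-\rho|\alpha|}$, and define $S_0$ likewise with exponent zero. Say that an operator is *supported in* a set $Z$ if, for every $A$, it equals $\mathrm{Op}(b)+O(h^A)$ in norm for some $b\in S_\rho$ supported in $Z$. We use three standard facts.

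**(a) Composition** [13, Ch. 4]. Symbols in $S_\rho$ give uniformly bounded operators. The symbol of a product has an expansion in bidifferential terms, each gaining a factor $h^{1-2\rho}$. A product is therefore supported in the intersection of the supports, and is negligible if they are disjoint.

**(b) Functional calculus** [14, Ch. 8]. Let $\hat P$ have a real symbol with leading term $p$, with $p+i$ elliptic for an order function $\ge1$. For $f\in C_c^\infty(\mathbb R)$, the operator $f(\hat P)$ has a symbol in $S_0$ with an expansion in powers of $h$. Its leading term is $f(p)$, and its later terms are combinations of the $f^{(j)}(p)$ with $j\ge1$.

We apply this with the order function $1+p/\nu^2$. The functions $(2/\delta)\sin(\delta\xi_i/2)$ have all derivatives of positive order bounded by one. The order-function constants, the ellipticity constant and the symbol seminorms are therefore uniform in $\delta$.

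**(c) Egorov's theorem.** Let $\hat H$ be self-adjoint with symbol $H_0+hH_1$, where $H_0,H_1\in S_0$, and let $\varphi_t$ be the Hamiltonian flow of $H_0$. If $\hat X$ is supported in $Z$, then $e^{-it\hat H/h}\hat Xe^{it\hat H/h}$ is supported in $\varphi_t(Z)$ for bounded $t$.

The usual proof [13, Ch. 11] works in $S_\rho$. The symbol $b_t=b\circ\varphi_{-t}$ stays in $S_\rho$. By (a), $\partial_t\mathrm{Op}(b_t)+\frac ih[\hat H,\mathrm{Op}(b_t)]$ is $h^{1-2\rho}$ times an operator supported in $\varphi_t(Z)$. Iterating Duhamel's formula gives the claim.

These facts are stated on $L^2(\mathbb R^d)$, and they pass to the grid as in [15]. All our symbols are periodic in $x$ and $\xi$. Their operators thus decompose into $N^d\times N^d$ matrices that depend continuously on a grid offset and a Bloch phase. Products, functions and norm bounds hold in each fibre, including the fibre with zero offset and phase.

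**Rays.** Fix a large constant $E_0$ and put $J=[E_0/8,4E_0]$. Both $\delta^2p$ and the spectrum of $\delta^2\hat P_\ell$ lie in $[0,q_*]$, where $q_*=4d\max\nu^2<4$. Define

$$\vartheta(E)=\zeta_1(E)\,\zeta_2(\delta^2E)\,\frac2\delta\arcsin\frac{\delta\sqrt E}2,\qquad \hat H=\vartheta(\hat P_\ell).$$

Here $\zeta_1\in C_c^\infty(0,\infty)$ equals one near $J$, and $\zeta_2\in C_c^\infty(-4,4)$ equals one near $[0,q_*]$. The functions $\vartheta$ form a bounded family in $C_c^\infty$. On the spectral subspace where $\hat P_\ell\in J$ we have exactly $k\hat\Theta=(k/N)\hat H/h$.

Let $\varphi_t$ be the flow of $\vartheta(p)$. Its trajectories are the rays of the scheme, including numerical dispersion. The flow is Lipschitz in time and in the initial point, uniformly in $\delta$. Put

$$\Lambda_\ell(t)=\{\varphi_{\pm t}(s,\xi):p(s,\xi)\in J\}.$$

Given a constant $C_1$, call a tile *active at time $t$* if either of the following holds:

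1. $|\kappa|\le C_1\Omega$.
2. For some $\ell<a$, the box $Q\times h(\kappa+[-\Omega,\Omega]^d)$ comes within $C_1\max(r,h^\rho)$ of $\Lambda_\ell(t)$.

Let $\mathcal T_t$ be the set of active tiles.

**Lemma 3.** *For each fixed $C_1$, $|\mathcal T_t|=O(mK^{d/3})$.*

*Proof.* The first condition gives $O(r^{-d})$ tiles. We prove the same bound for each octave.

Suppose $h^\rho\le r$. The initial covectors form a bounded subset of $\mathbb R^d$, so they have an $r$-net with $O(r^{-d})$ points. Thus $\Lambda_\ell(t)$ is covered by $O(r^{-d})$ balls of radius $O(r)$. The boxes have spacing $r$ in $x$ and $h\Omega\ge r$ in $\xi$. Each ball is therefore within $C_1r$ of only $O(1)$ boxes.

Suppose $h^\rho>r$. Then $K^{-3/4}<h\le K^{-2/3}$, which gives

$$\delta\le K^{-1/4},\qquad h^\rho\le K^{-1/4},\qquad h\Omega\ge K^{-1/12}.$$

Since $\xi$ stays bounded, only $O(K^{d/12})=O(K^{1/4})$ values of $\kappa$ occur.

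Near the rays, $\vartheta(p)=\nu(x)|\xi|+O(\delta^2)$ with all derivatives. For the Hamiltonian $\nu|\xi|$, the position of a ray depends only on its initial direction. So the cubes $Q$ lie within $O(K^{-1/4})$ of a Lipschitz image of the unit sphere. This neighbourhood has volume $O(K^{-1/4})$, and it meets $O(K^{-1/4}r^{-d})$ cubes. The product of the two counts is $O(r^{-d})$. ∎

**Lemma 4.** *Choose $E_0$, and then $C_1$, large enough. Let $\hat M$ be multiplication by a fixed smooth function, possibly composed with one shift. If $|k/N-t|\le r$, then $\hat Mw^k-\sum_{\mathcal T_t}\hat T_{Q,\kappa}\hat Mw^k$ is negligible.*

*Proof.* In every octave $\hat M$ has a symbol in $S_0$. Also $\hat\Gamma_\kappa$ has a symbol in $S_\rho$, because $h\Omega\ge h^{1/3}$.

Take $\psi\in C_c^\infty(-2E_0,2E_0)$ equal to one on $[-E_0,E_0]$. Put $\psi_1(E)=\psi(E)-\psi(4E)$ for $E\ge0$, and $\psi_1=0$ otherwise. Since $\hat P_{\ell+1}=4\hat P_\ell$,

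$$\hat I=\big(\hat I-\psi(\hat P_0)\big)+\psi(\hat P_a)+\sum_{\ell<a}\psi_1(\hat P_\ell).$$

*High frequencies.* At $\ell=0$, the vectors $g_s$ and $\tilde g_s$ are fixed by a Fourier multiplier in $S_0$ supported in $|\xi|\le C$. For large $E_0$ we have $p<E_0$ there. By (a), (b) and (3), $(\hat I-\psi(\hat P_0))w^k$ is negligible.

For large $C_2$, no tile with $|\kappa|>C_2K$ is active. These tiles sum to a single Fourier multiplier in $S_\rho$, whose product with $\hat M\psi(\hat P_0)$ is negligible. Only $O(r^{-2d})$ tiles remain, so it suffices to treat one inactive tile at a time.

*Low frequencies.* At $\ell=a$ we have $h\Omega=2\pi$, and $\psi(\hat P_a)$ is supported in $|\xi|\le C$. So $\hat\Gamma_\kappa\hat M\psi(\hat P_a)$ is negligible when $|\kappa|>C_1\Omega$.

*The octaves.* Put $t'=k/N$. By (3), $\psi_1(\hat P_\ell)w^k$ is a sum of the four terms

$$e^{\pm it'\hat H/h}f_\pm(\hat P_\ell)\hat\nu^{-1}g_s,\qquad 2^\ell e^{\pm it'\hat H/h}\tilde f_\pm(\hat P_\ell)\hat\nu^{-1}\tilde g_s .$$

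With $\theta=2\arcsin(\delta\sqrt E/2)$, the functions here are

$$f_\pm=\psi_1(E)\zeta_2(\delta^2E)\frac{e^{\mp i\theta/2}}{2\cos(\theta/2)},\qquad \tilde f_\pm=\pm\psi_1(E)\zeta_2(\delta^2E)\frac{\delta}{2i\sin\theta}.$$

They are bounded in $C_c^\infty$, uniformly in $\delta$.

Let $\beta(x)\in S_\rho$ equal one for $|x-s|\le h^\rho/2$ and vanish for $|x-s|\ge h^\rho$. The source profiles decay rapidly and $Kh^\rho\ge K^{5/9}$. Multiplying $g_s$ or $\tilde g_s$ by $\beta$ therefore changes it negligibly.

For each of the four functions $f$, the operator $\hat X=f(\hat P_\ell)\hat\nu^{-1}\beta$ is supported within $h^\rho$ of $\Lambda_\ell(0)$. With $\hat U=e^{\pm it'\hat H/h}$, write $\hat U\hat X=(\hat U\hat X\hat U^\dagger)\hat U$. By (c), the bracket is supported within $O(h^\rho+r)$ of $\Lambda_\ell(t)$.

Finally write $1_Q=1_Q\beta_Q$, where $\beta_Q\in S_\rho$ is supported within $h^\rho$ of $Q$. Then $\beta_Q\hat\Gamma_\kappa\hat M$ is supported within $h^\rho$ of the box of the tile. For an inactive tile and large $C_1$, the two supports are disjoint. Fact (a) finishes the proof. ∎

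The argument takes place in phase space, so caustics and multiple arrivals need no separate treatment.

### 4.3 Matrix Product Operators and Evolution

Place the coin at the end of the folded chain, and fix $\epsilon>0$.

*Operators.* A shift is a ripple-carry adder. In the folded ordering, the bits of one coordinate to the right of any cut form an interval of levels. At most two carries cross the cut, so the shift is a matrix product operator (MPO) of bond dimension at most 4.

The other factors of $\hat W$ and $\hat O$ have smooth periodic entries. Truncating their Fourier series to $O(K^\epsilon)$ terms causes a negligible error, and each Fourier mode is a product operator. This gives MPOs $\tilde W,\tilde O$ of bond dimension $O(K^\epsilon)$ that are negligibly far from $\hat W,\hat O$.

*Initial data.* The source is negligible outside $O(K^\epsilon)$ dyadic cubes of side $1/K$. Being band-limited, it is negligibly far on each cube from its Taylor polynomial of degree $m-1$. This gives explicit approximations $\tilde u^0,\tilde u^1,\tilde\Psi^0$ with negligible error and bond dimension $K^{O(\epsilon)}$.

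*Truncation.* In each octave, trace the rays of an $r$-net of initial covectors. Euler steps of length $1/N$ give accuracy $O(r)$. Mark the tiles with $|\kappa|\le C_1\Omega$, and those within $C\max(r,h^\rho)$ of the traced points. For large $C$, the marked set contains $\mathcal T_{k/N}$. It also obeys Lemma 3, applied with a larger constant.

By the proof of Lemma 2, the functions (6) for the marked tiles form one tensor train with an open right index. A QR sweep turns it into an isometry whose range contains all of them, without increasing any bond. Let $\hat\Pi_k$ be the orthogonal projector onto this range, tensored with the identity on the remaining sites. The solver is

$$\tilde\Psi^{k+1}=\hat\Pi_{k+1}\tilde W\tilde\Psi^k,\qquad \tilde u^{k+2}=\hat\Pi_{k+2}\big(\tilde u^k+\tilde O\tilde\Psi^k\big).\tag{7}$$

### 4.4 Entanglement across an Arbitrary Cut

For the lower bounds, let $\nu$ be constant and $N/K$ be fixed, and assume that $(u^0,u^1)\ne0$. Constants may now depend on $N/K$. The mode $e^{iN\xi\cdot x}$ has frequency $\omega(\xi,\nu)$ per step, where

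$$\cos\omega=1-\nu^2y,\qquad y=\sum_i(1-\cos\xi_i).$$

Let $\omega''$ denote the Hessian in $\xi$. Call $(\xi,\nu)$ *regular* if:

- all $\sin\xi_i\ne0$, and $\omega''$ is invertible;
- no nonzero $\alpha,\beta\in\mathbb R^d$ satisfy $\alpha^TX\beta=0$ for all $X\in\{\omega'',\partial_\nu\omega'',\partial_{\xi_1}\omega'',\dots,\partial_{\xi_d}\omega''\}$.

**Lemma 5.** *Regular points are dense.*

*Proof.* Put $\sigma_i=\sin\xi_i$ and $D=\mathrm{diag}(\cos\xi_i)$. Differentiating the dispersion relation gives

$$\nabla\omega=\frac{\nu^2\sigma}{\sin\omega},\qquad\omega''=\frac{\nu^2}{\sin\omega}\,(D-\varrho\,\sigma\sigma^T),\qquad \varrho=\frac{1-\nu^2y}{y(2-\nu^2y)} .$$

The analytic function $\det\omega''$ is nonzero at $\xi=(\pi,\dots,\pi)$. So on a dense open set, $\omega''$ is invertible, $\varrho$ and all $\sigma_i$ are nonzero, and the numbers $\cot^2\xi_i$ are distinct. We work in this set.

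Since $\partial_\nu\varrho\ne0$, the listed matrices span the same space as

$$D,\qquad \sigma\sigma^T,\qquad \sigma_ie_ie_i^T+\varrho\cos\xi_i\,(e_i\sigma^T+\sigma e_i^T)\quad(1\le i\le d).$$

Let a symmetric matrix $Y$ be orthogonal to these in the trace inner product. Put $Z_{ij}=\sigma_i\sigma_jY_{ij}$ and $R_i=\sum_jZ_{ij}$. The conditions become

$$Z_{ii}=-2\varrho\cos\xi_i\,R_i,\qquad\sum_iR_i=0,\qquad\sum_iR_i\cot^2\xi_i=0.$$

For $d=2$ they force $R=0$, and hence $Y=0$.

For $d=3$ they make $R$ a multiple of $(\cot^2\xi_i)_i\times(1,1,1)$. A symmetric $3\times3$ matrix is determined by its diagonal and its row sums. So $Z$ is a multiple of a single matrix $Z^0$, whose entries are rational in $\nu$ and the $\cos\xi_i$.

Take $\cos\xi_j=j\eta$ and let $\eta\to0$. Then $\eta^{-2}Z^0$ tends to the matrix with zero diagonal and $(Z_{12},Z_{13},Z_{23})=(3,-8,5)$. Its determinant is $-240$. Thus $\det Z^0\ne0$ on a dense open set, and there every nonzero $Y$ is invertible.

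In both dimensions, $Y$ cannot be $\alpha\beta^T+\beta\alpha^T$, which is nonzero and has rank at most two. ∎

For a set $S$ of qubits, let $f(i)$ count the qubits of $S$ with level below $i$. Let $\bar f(i)=di-f(i)$ be the same count for the complement, and define

$$\mu(S)=\max_{0\le i\le n}\,[f(i)+\bar f(n-i)].$$

**Lemma 6.** *Fix an open interval of admissible $\nu$. There are $\varepsilon_0,c_0>0$ and, for each large $N$, a probability distribution on $(\nu,s,k)$ with $\nu$ in that interval and $k\le t_{\max}N$, such that the following holds. For every $S$, with probability at least $1/2$, every $v$ with $\|v-u^k\|\le\varepsilon_0$ has Schmidt rank across $S$ at least*

$$c_0\,2^{dn-\mu(S)}/n^3.$$

*Proof.* We construct a test vector that overlaps the wavefield and has small Schatten 4-norm across $S$.

We use the following non-stationary phase estimate. Let $A\in C_c^\infty(\mathbb R^q)$ and a real smooth $G$ range over bounded families. Suppose that $|\nabla G|$ is bounded below and $\tau|\nabla G|\le\pi N$ on the support of $A$. Then, for every $M$,

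$$\Big|N^{-q}\sum_{z\in N^{-1}\mathbb Z^q}A(z)e^{i\tau G(z)}\Big|\le C_M(1+\tau)^{-M}.\tag{8}$$

This follows from Poisson summation and integration by parts, since the term with index $l\ne0$ has phase gradient at least $\pi N|l|$. The same proof applies when some variables are integrated instead of summed.

*The test vector.* For $s=0$, the Fourier transform of the wavefield is

$$\sum_xu^k(x)e^{-iN\xi\cdot x}=A_+e^{ik\omega}+A_-e^{-ik\omega}.$$

The amplitudes $A_\pm(\xi,\nu)$ are smooth for $\xi\ne0$ and independent of $N$. By (3), this transform is $O(\min(N,|\xi|^{-1}))$, so $\|u^k\|^2=O(n)$.

The data are real, so $A_-(-\xi)=\overline{A_+(\xi)}$. They are nonzero, so $A_-\not\equiv0$ for each $\nu$. By Lemma 5, choose a regular point $(\xi_*,\nu_*)$ with $A_-\ne0$ and $\nu_*$ in the given interval. Choose $0<t_*<t_{\max}$ with $4t_*|\nabla\omega|<1$ there, and put $x_*=t_*\nabla\omega(\xi_*,\nu_*)$.

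Near $(x_*,t_*,\nu_*)$, solve $x=t\nabla\omega(\xi,\nu)$ for $\xi$ and set $\Phi(x,t,\nu)=x\cdot\xi-t\omega$. Then $\nabla_x\Phi=\xi$ and $\nabla_x^2\Phi=(t\omega'')^{-1}$.

The change of variables $(x,t,\nu)\leftrightarrow(\xi,t,\nu)$ is a local diffeomorphism. So the first derivatives of $\nabla_x^2\Phi$ span the same space as the matrices $(\omega'')^{-1}X(\omega'')^{-1}$, with $X$ as in the definition of regularity. By compactness, at the base point

$$\big|\nabla_{x,t,\nu}\,(\alpha^T\nabla_x^2\Phi\,\beta)\big|\ge2c_1>0\quad\text{for all unit }\alpha,\beta.\tag{9}$$

Choose a small convex neighbourhood $U\times U'$ of $(x_*,(t_*,\nu_*))$ on which each of these gradients stays within $c_1$ of its value at the base point. Draw $(k/N,\nu)$ according to a smooth bump weight in $U'$. Draw $s$ independently and uniformly from the grid. With a bump $b\ge0$ supported in $U$, put

$$\phi(x)=N^{-d/2}b(x)e^{iN\Phi(x,k/N,\nu)},$$

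and let $\phi_s$ be its translate by $s$ on the torus. Then $\|\phi_s\|=O(1)$.

*The overlap.* By Poisson summation and stationary phase [16, §7.7], the transform of $\phi$ is $\tilde b\,e^{-ik\omega}+O(1/N)$, uniformly. Here

$$\tilde b=(2\pi)^{d/2}e^{i\pi\,\mathrm{sgn}(\omega'')/4}\,|\det t\omega''|^{1/2}\,b(t\nabla\omega)$$

near $\xi_*$, and $\tilde b=0$ elsewhere.

Apply Parseval's identity. The term with $A_+$ carries the phase $2k\omega$ and is negligible by (8). The $O(1/N)$ remainder contributes $O(\sqrt n/N)$. The term with $A_-$ is a Riemann sum for $(2\pi)^{-d}\int\overline{\tilde b}A_-\,d\xi$. For small $U\times U'$, the amplitude $A_-$ is nearly constant on the support of $\tilde b$. Hence

$$|\langle\phi_s,u^k\rangle|\ge c_2>0.\tag{10}$$

*The Schatten norm.* Write $x=x'+x''$, where $x'$ carries the bits in $S$. Let $X$ be the matrix with entries $\phi_s(x'+x'')$. Averaging $\|X\|_4^4=\mathrm{tr}(XX^\dagger XX^\dagger)$ over $s$ gives

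$$N^{-d}\sum_{x',z',x'',z''}\ \sum_x\phi(x)\,\overline{\phi(x+\alpha)}\,\overline{\phi(x+\beta)}\,\phi(x+\alpha+\beta).$$

Here $\alpha=z'-x'$ and $\beta=z''-x''$ are shortest representatives on the torus. In each nonzero term the whole parallelogram lies in $U$, and the phase equals

$$N\int_0^1\!\!\int_0^1\alpha^T\nabla_x^2\Phi(x+\theta\alpha+\theta'\beta)\,\beta\;d\theta\,d\theta' .$$

By (9) and the choice of neighbourhood, (8) applies in the variables $(x,t,\nu)$ with $\tau=N|\alpha||\beta|$. Its upper bound on the gradient holds because $U$ is small. Therefore

$$\mathbb E\|X\|_4^4\le CN^{-2d}\sum_{x',x''}\ \sum_{z',z''}(1+N|\alpha||\beta|)^{-d-1}.$$

Fix one of the $N^d$ pairs $(x',x'')$. A ball of radius $2^i/N$ meets at most $3^d$ dyadic cubes of side $2^i/N$. So at most $3^d2^{f(i)}$ values of $z'$ have $N|\alpha|<2^i$. Likewise, at most $3^d2^{\bar f(j)}$ values of $z''$ have $N|\beta|<2^j$.

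Group the $z'$ by $2^{i-1}\le N|\alpha|<2^i$, with $i=0$ for $\alpha=0$. For each $i$, the terms with $N|\beta|<2^{n-i}$ contribute $O(2^{f(i)+\bar f(n-i)})$. The $l$-th dyadic shell of $\beta$ beyond this range raises the count by a factor at most $2^{dl}$ and has weight $O(2^{-(d+1)l})$. Summing over $l$ and $i$ gives

$$\mathbb E\|X\|_4^4\le Cn\,2^{\mu(S)-dn}.\tag{11}$$

*Conclusion.* With probability at least $1/2$, $\|X\|_4^4$ is at most twice the bound (11). Let $v$ have Schmidt rank $\chi$ and $\|v-u^k\|\le\varepsilon_0$, with $\varepsilon_0$ small. By (10) and Hölder's inequality for Schatten norms,

$$c_2/2\le|\langle\phi_s,v\rangle|\le\|X\|_4\,\chi^{1/4}\,\|v\|.$$

Since $\|v\|^4=O(n^2)$, the lemma follows. ∎

## 5 Results

**Theorem 1 (compression).** *Let $u^k$ solve (1)–(2) in a smooth velocity model. For every $N\ge K$, every source position and every $k\le t_{\max}N$, there is a folded MPS $v^k$ with*

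$$\chi\le CK^{d/3}(\log K)^{d+1},\qquad \|v^k-u^k\|\le C_AK^{-A}\ \text{ for every }A.$$

*Proof.* Apply Lemma 4 with $\hat M=\hat\nu$. Then apply Lemma 2 to $\mathcal T_{k/N}$, whose size is bounded by Lemma 3. ∎

**Theorem 2 (solver).** *Suppose also that $N$ is at most a fixed power of $K$. For every $\epsilon>0$, iteration (7) can be run with memory $O(K^{2d/3+\epsilon})$ and $O(K^{d+\epsilon})$ exact arithmetic operations per step. Its output satisfies $\|\tilde u^k-u^k\|\le C_{A,\epsilon}K^{-A}$ for every $A$ and all $k\le t_{\max}N$.*

*Proof.* Each coin component of $\Psi^k$ has the form $\hat Mw^k+\hat M'w^{k+1}$. By Lemmas 2–4, both $(\hat I-\hat\Pi_k)\Psi^k$ and $(\hat I-\hat\Pi_k)u^k$ are negligible. By (5), the error $\Delta^k=\tilde\Psi^k-\Psi^k$ obeys

$$\Delta^{k+1}=\hat\Pi_{k+1}\tilde W\Delta^k+\hat\Pi_{k+1}(\tilde W-\hat W)\Psi^k-(\hat I-\hat\Pi_{k+1})\Psi^{k+1}.$$

The operator $\hat W$ is unitary and the projector is orthogonal. Hence $\|\Delta^{k+1}\|\le(1+\eta)\|\Delta^k\|+\eta$ with $\eta$ negligible. The number of steps is polynomial in $K$, so $\Delta^k$ stays negligible. In the same way, $\|\tilde u^{k+2}-u^{k+2}\|$ exceeds $\|\tilde u^k-u^k\|$ by at most a negligible amount.

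After each projection, a QR sweep from the right brings the middle bonds down to $O(K^{d/3})$ without error. Every intermediate tensor train then has bond dimension $K^{d/3+O(\epsilon)}$ on $O(\log K)$ sites. Storage is quadratic in the bond dimension, and contractions and QR sweeps are cubic. Tracing rays and marking tiles cost $K^{2d/3+O(\epsilon)}$ per step. Rescaling $\epsilon$ gives the claim. ∎

**Theorem 3 (optimality).** *Fix $N/K$, a nonzero source (2), and an open interval of admissible constant $\nu$. There are $\varepsilon_0,c_0>0$ with the following property. For all large $N$ and every ordering of the $dn$ qubits, there are $\nu$ in the interval, a source position and a step $k\le t_{\max}N$ at which every MPS within $\varepsilon_0$ of $u^k$ has*

$$\chi\ge c_0N^{d/3}/(\log N)^3.$$

*For the serial and interleaved orderings, the bound improves to*

$$\chi\ge c_0N^{d/2}/(\log N)^3.$$

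*In each case the cores contain at least the square of this number of entries.*

*Proof.* By Lemma 6, it suffices to find an initial segment $S$ of the ordering with small $\mu(S)$. Write $\mu=\max(\mu_+,\mu_-)$, where

$$\mu_+=\max_{i\ge n/2}[f(i)+\bar f(n-i)],\qquad \mu_-=\max_{j\ge n/2}[\bar f(j)+f(n-j)].$$

We claim that $\min(\mu_+,\mu_-)\le2dn/3$ for every $S$. Let $i$ and $j$ attain the two maxima. Exchanging $S$ with its complement if necessary, assume $j\le i$, so that $n-i\le n-j\le j\le i$. Both $f$ and $\bar f$ are nondecreasing, so $f(l)+\bar f(l')\le d\max(l,l')$. Hence

$$\begin{aligned}\mu_++2\mu_-&=[f(i)+\bar f(j)]+[f(n-j)+\bar f(j)]+[f(n-j)+\bar f(n-i)]\\&\le di+dj+d(n-j)\le2dn,\end{aligned}$$

which proves the claim.

The empty set has $\mu_+\le dn/2$, and the full set has $\mu_+=dn$. Adding one qubit changes $\mu_+$ by at most one. The first initial segment with $\mu_+>2dn/3$ therefore has $\mu\le2dn/3+1$. This gives the first bound.

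For the standard orderings, count the contribution of each coordinate to $f(i)+\bar f(n-i)$. A coordinate cut at its middle level contributes at most $\lceil n/2\rceil$. Two coordinates that lie wholly on opposite sides contribute $n$ together. The central cut of a serial or interleaved ordering thus has $\mu\le d\lceil n/2\rceil$. This gives the second bound.

Finally, if one cut has Schmidt rank $\chi$, the next cut has rank at least $\chi/2$. The core between them has at least $\chi^2$ entries. ∎

The hard instances are not exceptional. They have probability at least $1/2$ under the distribution of Lemma 6, which does not depend on the ordering.

## 6 Discussion

Table 1 compares the representations for an impulse, or for any source (2) at a fixed number of points per wavelength.

| Method | Bond dimension | Storage in 2D | Storage in 3D |
|---|---|---|---|
| FDTD grid | – | $N^2$ | $N^3$ |
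| Serial MPS, as in [1] | $N^{d/2}$ | $N^2$ | $N^3$ |
| Interleaved MPS | $N^{d/2}$ | $N^2$ | $N^3$ |
| **Folded MPS** | $N^{d/3}$ | $N^{4/3}$ | $N^2$ |
| Lower bound for any ordering | $N^{d/3}$ | $N^{4/3}$ | $N^2$ |

*Table 1: Worst-case size of one snapshot, with logarithmic factors omitted.*

The scaling benefit suggested in [1] thus exists, but at fixed sampling it cannot be obtained in the ordering used there. Folding also lowers the cost of a step from $N^{3d/2}$, the cost of dense SVD sweeps at the serial rank, to $N^{d+\epsilon}$. Compared with plain FDTD, the gain is in memory and not in time. The optimality statement concerns MPS with dense cores and an ordering fixed in advance. It does not apply to sparse wave-packet expansions [10].

The results are asymptotic, and we report no computations. They assume periodic boundaries and a smooth model, so they do not cover sharp interfaces such as those of the unsmoothed Marmousi model. The constants grow with the propagation time, and the lower bounds are proved only for fixed $N/K$. Theorem 2 uses rays to choose the truncation space. Whether ordinary SVD truncation in the folded ordering keeps the same rank over all steps remains open.
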